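\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fc}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\title{Tight Bounds on the Spectral Complexity\\ of Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors in the exponent, the sign monomial complexity and the threshold weight of every symmetric function. Both are governed by an explicit logarithmic potential of the points at which the function changes value. We also determine the approximate $L_1$ norm and the approximate monomial complexity for all errors up to $1/4$. As applications, we find the unbounded-error communication complexity of symmetric-xor functions up to a constant factor and an additive $O(\log n)$, and their quantum communication complexity up to a constant factor.
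\end{abstract}

\section{Introduction}

A recurring question in complexity theory is how simple the Fourier expansion of a real function can be if it approximates a given Boolean function, or agrees with it in sign. The answer controls the size of depth-two threshold circuits, the cost of learning algorithms, and several kinds of communication complexity. Symmetric functions are a natural class for which to seek a complete answer.

Say that a symmetric function $f$ on $n$ bits has a \emph{change} at $a$ if its values on Hamming weights $a-1$ and $a+1$ differ. Let $\rho$ be the number of changes, and let $r$ be the largest distance from a change to $\{0,n\}$. Ada, Fawzi and Kulkarni \cite{AFK17} proved
\[
\Omega(r)\le\log\mon_{1/4}(f)\le O\Big(r\log\frac nr\Big),\qquad
\Omega\Big(\frac{\rho}{\log^5n}\Big)\le\log\mon_\pm(f)\le O(1+\rho\log n),
\]
for the approximate and sign monomial complexities, and similar bounds for the approximate $L_1$ norm. They, and independently Hatami and Qian \cite{HQ17}, proved the second pair of bounds for the sign-rank of $f(x\oplus y)$ too.

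Two other works narrow these gaps. Chattopadhyay and Mande \cite{CM17} proved the lower bound $\Omega(\rho/\log(n/\rho))$ for the logarithms of sign monomial complexity and threshold weight, though not of sign-rank. They also proved $\log\norm{\fc f}_{1,1/6}=\Omega(r)$. The degree--weight tradeoff of Huang and Viola \cite{HV20}, taken at full degree, yields $\log\norm{\fc f}_{1,\eps}=O(r+\log(1/\eps))$. So the approximate $L_1$ norm is understood for constant error, while a gap of order $\log^2n$ remains for sign representation.

That gap cannot be closed in terms of $\rho$, because the positions of the changes matter. We capture them by a measure $\Phi(f)$, defined in \eqref{eq:phi}. With $L=\min\{n,\log(1/\eps)\}$, we prove the following.
\begin{itemize}
\item Theorem~\ref{thm:mon}: $\log\mon_\eps(f)=\Theta(r+\log n+L)$. This order of magnitude can also be assembled from \cite{AFK17,HV20,BS92,Alo03}. The new part is a finer bound, which for fixed $r$ gives $\mon_\eps(f)=n/\eps^2$ up to powers of $\log(1/\eps)$.
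\item Theorem~\ref{thm:sign}, our main result: $\log\mon_\pm(f)=\Theta(\Phi(f)+\log n)$, and the threshold weight is $2^{\Theta(\Phi(f))}$.
\item Theorem~\ref{thm:l1}: for $r\ge2$, the $\eps$-approximate $L_1$ norm is $(2+L/r)^{\Theta(r)}$, up to a factor of $2$.
\end{itemize}

For communication complexity we obtain three consequences.
\begin{itemize}
\item Theorem~\ref{thm:upp}: the unbounded-error complexity of $f(x\oplus y)$ lies between $\Omega(\Phi(f))$ and $O(\Phi(f)+\log n)$, and the discrepancy is $2^{-\Theta(\Phi(f))}$.
\item Theorem~\ref{thm:and}: the loss of $\log^5n$ in Sherstov's theorem on symmetric-and functions \cite{She11b} drops to at most one logarithm.
\item Theorem~\ref{thm:quantum}: with shared randomness, the quantum complexity of $f(x\oplus y)$ is $\Theta(r)$. For Hamming distance thresholds this closes the gap between $\Omega(r)$ and $O(r\log r)$ in \cite{HSZZ06}.
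\end{itemize}

The main lower bound starts from Forster's theorem \cite{For02} and Sherstov's pattern matrices \cite{She11a}, as does \cite{She11b}. We average Forster's vectors to get a univariate polynomial that is bounded on a large complex disc and has a zero near every change. The maximum principle then makes it small. Bun and Juvekar \cite{BJ26} recently used a related averaging, on spheres, for intersections of halfspaces. The matching upper bound uses Blaschke products, as in Newman's work on rational approximation \cite{New64}.

\section{Preliminaries}

\subsection*{General notation}

Logarithms are to base $2$, implied constants are absolute, and $|x|$ is the Hamming weight of $x$. Throughout, $f:\{0,1\}^n\to\{0,1\}$ is symmetric, and $f(i)$ is its value on weight $i$. Put
\[
C=\{a\in[n-1]:f(a-1)\ne f(a+1)\},\qquad\rho=|C|,\qquad r=\max_{a\in C}\min\{a,n-a\}.
\]
This $r$ differs from that of \cite{AFK17} by at most one, and only when both are about $n/2$. Except in Theorem~\ref{thm:and} we assume $C\ne\emptyset$, which excludes only the constants, parity and its negation. On weights in $[r,n-r]$, the value of $f$ depends only on the parity of the weight.

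Let $C_0=\{a\in C:a\le n/2\}$ and $C_1=\{n-a:a\in C,\ a\ge n/2\}$. Define
\begin{equation}\label{eq:phi}
\Phi(f)=\max_{b\in\{0,1\}}\ \max_{j\in\mathbb Z_{\ge0}}\ \sum_{a\in C_b\setminus\{j\}}\log\frac{j+a}{|j-a|}.
\end{equation}
The terms decrease in $j$ for $j>r$, so the maximum is attained with $1\le j\le r+1$. Taking $j=r+1$ gives $\Phi(f)\ge\log(2r+1)$.

Negating all variables exchanges $C_0$ and $C_1$ and preserves every measure we study. We may therefore assume $r\in C$ when convenient.

\subsection*{Fourier analysis}

For $g:\{0,1\}^n\to\mathbb R$ write $g=\sum_S\fc g(S)\chi_S$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Let $\mon(g)$ be the number of nonzero coefficients and $\norm{\fc g}_1=\sum_S|\fc g(S)|$. This norm is submultiplicative and does not grow when variables are fixed. For $\theta\in[-1,1]$,
\begin{equation}\label{eq:power}
x\mapsto\theta^{|x|}=\prod_i\Big(\frac{1+\theta}2+\frac{1-\theta}2(-1)^{x_i}\Big)\quad\text{has $L_1$ norm }1.
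\end{equation}

\begin{theorem}[\cite{AFH12}]\label{thm:afh}
If $r\ge2$, then $\log\norm{\fc f}_1\ge\Omega(r\log(n/r))-O(1)$.
\end{theorem}

\subsection*{Approximation theory}

We always take $0\le\eps\le1/4$ and $L=\min\{n,\log(1/\eps)\}$. The quantities $\mon_\eps(f)$ and $\norm{\fc f}_{1,\eps}$ are the least values of $\mon(g)$ and $\norm{\fc g}_1$ subject to $\norm{f-g}_\infty\le\eps$. If $(2f-1)g>0$ everywhere, then $g$ \emph{sign-represents} $f$, and $\mon_\pm(f)$ is the least $\mon(g)$ for such $g$. The \emph{threshold weight} is
\[
W(f)=\min\{\norm{\fc g}_1:(2f-1)g\ge1\text{ everywhere}\}.
\]
For Boolean matrices, $\rank_\eps$ and $\rank_\pm$ are defined in the same way, entrywise.

The following is the sampling argument of Bruck and Smolensky: draw monomials with probabilities proportional to $|\fc g(S)|$, and apply Hoeffding's inequality at every input.

\begin{theorem}[\cite{BS92}]\label{thm:bs}
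If $\norm{\fc g}_1\le w$ and $0<\delta\le w$, then some $g'$ with $\norm{g-g'}_\infty\le\delta$ has $O(nw^2/\delta^2)$ monomials.
\end{theorem}

\begin{theorem}[\cite{Pat92}]\label{thm:pat}
Let $k$ be odd. If a symmetric Boolean function of $k$ bits differs on the two middle weights, then every polynomial approximating it within $1/3$ has degree $\Omega(k)$.
\end{theorem}

\subsection*{Matrix analysis}

\begin{theorem}[\cite{Alo03}]\label{thm:alon}
Let $N^{-1/2}\le\delta\le1/3$. An $N\times N$ real matrix with unit diagonal, whose other entries have absolute value at most $\delta$, has rank $\Omega\big(\log N/(\delta^2\log(1/\delta))\big)$.
\end{theorem}

Say that a Boolean matrix has \emph{average margin at least $1/t$} if it is sign-represented by a matrix $(\ip{u_x,v_y})$, where $u_x,v_y$ are unit vectors and $\E|\ip{u_x,v_y}|\ge1/t$ for uniform $x,y$ (compare \cite{HHPTZ22}).

\begin{theorem}[\cite{For02}]\label{thm:forster}
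A matrix of sign-rank $R$ is sign-represented by unit vectors with $\E_x\ip{u_x,v_y}^2=1/R$ for every $y$. Hence it has average margin at least $1/R$.
\end{theorem}

\subsection*{Two-party functions}

Let $F(x,y)=f(x\oplus y)$, viewed also as a matrix. The identity $g(x\oplus y)=\sum_S\fc g(S)\chi_S(x)\chi_S(y)$ shows that $\rank_\eps(F)\le\mon_\eps(f)$ and $\rank_\pm(F)\le\mon_\pm(f)$. It also shows that
\begin{equation}\label{eq:factor}
g(x\oplus y)=\norm{\fc g}_1\ip{u_x,v_y}\quad\text{for some unit vectors }u_x,v_y.
\end{equation}

We use the pattern matrices of \cite{She11a} in the following form. Rows are indexed by $x\in\{\pm1\}^{k\times q}$, and columns by $y=(l,b)\in[q]^k\times\{\pm1\}^k$. Put $\sigma_i=b_ix_{i,l_i}$ and $Z=\sum_i\sigma_i$. For uniform $x,y$, the vector $\sigma$ is uniform in $\{\pm1\}^k$. Given $D:\{-k,-k+2,\dots,k\}\to\{0,1\}$, the matrix $P_{k,q,D}$ has entries $D(Z)$.

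\begin{lemma}\label{lem:embed}
If $j$ is an integer with $kq\le\min\{j,n-j\}$ and $D(z)=f(j+z)$, then $P_{k,q,D}$ is a submatrix of $F$.
\end{lemma}
\begin{proof}
Use $2kq$ coordinates $(i,h,c)\in[k]\times[q]\times\{\pm1\}$. The row string has a one where $cx_{i,h}=-1$. The column string has ones at the points $(i,l_i,b_i)$. Their weights are $kq$ and $k$, and they share $(k-Z)/2$ ones, so their distance is $kq+Z$. Append $j-kq$ coordinates where they differ and $n-j-kq$ where they agree.
\end{proof}

Let $e_s$ be the $s$-th elementary symmetric polynomial. We have $Ze_s(\sigma)=(s+1)e_{s+1}(\sigma)+(k-s+1)e_{s-1}(\sigma)$. Thus $s!\,e_s(\sigma)=E_s(Z)$, where
\[
E_0=1,\qquad E_1=z,\qquad E_{s+1}=zE_s-s(k-s+1)E_{s-1}.
\]
For $0\le s\le k$ define the Krawtchouk polynomial $\kappa_s=E_s/(k(k-1)\cdots(k-s+1))$. It has degree $s$, and $\kappa_s(Z)=e_s(\sigma)/\binom ks\in[-1,1]$. By induction $|E_s(z)|\le(|z|+k)^s$, and the denominator is at least $(k/e)^s$. Therefore
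\begin{equation}\label{eq:kraw}
|\kappa_s(z)|\le\big(e(|z|+k)/k\big)^s\qquad(z\in\mathbb C).
\end{equation}

The next lemma is a primal form of the spectral estimate in \cite{She11a}.

\begin{lemma}\label{lem:decay}
Let $M_{xy}=\ip{u_x,v_y}$ be indexed like $P_{k,q,D}$, with $\E\norm{u_x}^2\le1$ and $\E\norm{v_y}^2\le1$. Then $\E[M\mid Z]=p(Z)$ for a real polynomial $p=\sum_{s=0}^kc_s\kappa_s$ with $|c_s|\le q^{-s/2}$.
\end{lemma}
\begin{proof}
Expanding the symmetric function $\E[M\mid Z]$ of $\sigma$ in the Fourier basis gives this form, with $c_s=\E[Me_s(\sigma)]$. For $T\subseteq[k]\times[q]$ let $\fc u(T)=\E_x[u_x\prod_{(i,h)\in T}x_{i,h}]$. Let $T(S,l)=\{(i,l_i):i\in S\}$. By Cauchy--Schwarz, orthogonality in $b$, and Parseval,
\[
c_s^2\le\E_{l,b}\Big\|\sum_{|S|=s}\fc u(T(S,l))\prod_{i\in S}b_i\Big\|^2
=\E_l\sum_{|S|=s}\norm{\fc u(T(S,l))}^2\le q^{-s}\sum_T\norm{\fc u(T)}^2\le q^{-s}.\qedhere
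\]
\end{proof}

\section{Main Results}

We begin with a construction. It mixes the functions in \eqref{eq:power}, a device also used in population recovery \cite{MS13}.

\begin{lemma}\label{lem:approx}
$\norm{\fc f}_{1,\eps}\le(2+L/r)^{O(r)}$.
\end{lemma}
\begin{proof}
Write $f(j)=\pi(j)+h_0(j)+h_1(n-j)$. Here $\pi$ is a constant or a possibly negated parity, and $h_0,h_1$ take values in $[-1,1]$ and vanish on $j\ge r$. Let $h\in\{h_0,h_1\}$ and
\[
d=\min\{n,\ 16r+2\lceil\log(2/\eps)\rceil\},\qquad w=(2ed/r)^r.
\]
Then $r\le d=O(r+L)$.

Suppose $P(\theta)=\sum_{i\le d}P_i\theta^i$ is bounded by $1$ on $[-\frac12,\frac12]$. Bernstein's bound on the growth of polynomials gives
\[
|P(z)|\le\big(2|z|+\sqrt{1+4|z|^2}\big)^d\le e^{2d|z|}\qquad(z\in\mathbb C).
\]
Cauchy's estimate on $|z|=r/(2d)$ gives $|P_i|\le e^r(2d/r)^i$, so $|\sum_{i<r}h(i)P_i|\le w$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\mu$ on $[-\frac12,\frac12]$, of total variation at most $w$, with
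\[
\int\theta^j\,d\mu=h(j)\qquad(0\le j\le d).
\]
If $d<j\le n$, then $d\ge16r$ and hence $w\le2^{d/2}$. In that case $|\int\theta^j\,d\mu|\le2^{-d}w\le\eps/2$. By \eqref{eq:power}, $\int\theta^{|x|}\,d\mu$ has $L_1$ norm at most $w$, and it approximates $h(|x|)$ within $\eps/2$. Thus $\norm{\fc f}_{1,\eps}\le1+2w$.
\end{proof}

\begin{theorem}\label{thm:mon}
Both $\log\rank_\eps(F)$ and $\log\mon_\eps(f)$ are $\Theta(r+\log n+L)$. If $r\le n/4$ and $\eps\ge2^{-n/8}$, then
\[
\Omega\Big(\frac n{\eps^2L}\Big)\le\rank_\eps(F)\le\mon_\eps(f)\le\frac n{\eps^2}\Big(2+\frac Lr\Big)^{O(r)}.
\]
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

Since $F$ contains a $2\times2$ identity matrix, $\rank_\eps(F)\ge2$, and additive constants can be absorbed. Assume $r\in C$. We first recall why
\begin{equation}\label{eq:omegar}
\log\rank_{1/4}(F)\ge\Omega(r)-O(1),\qquad\log\norm{\fc f}_{1,1/4}\ge\Omega(r)-O(1);
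\end{equation}
these bounds are essentially from \cite{ZS09,AFK17,CM17}.

For $r\ge12$, apply Lemma~\ref{lem:embed} with $j=r$, $q=4$, and the odd $k\in\{\lfloor r/4\rfloor-1,\lfloor r/4\rfloor\}$. Restrict a $1/4$-approximation of $F$ to $P_{k,q,D}$, and write it as $tM$ with $M$ as in Lemma~\ref{lem:decay}. If the approximation is $g(x\oplus y)$, then \eqref{eq:factor} allows $t=\norm{\fc g}_1$. If it has rank $R$, the singular value decomposition allows $t$ to be the trace norm of the restriction divided by the square root of its number of entries. This is at most $\frac54\sqrt R$ by Cauchy--Schwarz.

Now $tp(Z)$ approximates $D(Z)$ within $1/4$. Deleting the terms with $s>\lceil\log12t\rceil$ changes it by at most $1/12$. As $D(-1)\ne D(1)$, Theorem~\ref{thm:pat} gives \eqref{eq:omegar}.

This settles the case $r>n/4$, so let $r\le n/4$. Make $x$ and $y$ differ on $r-1$ fixed coordinates and agree on $r$ others. Let them range over even-weight strings on the remaining $n-2r+1$ coordinates. The resulting submatrix has order at least $2^{n/2}$. Its diagonal entries equal $f(r-1)$, and all its other entries equal $f(r+1)$. So it is an identity matrix or the complement of one, and complementing changes the rank of an approximation by at most one.

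If $\eps\ge2^{-n/8}$, rescale the rows of the approximate identity and apply Theorem~\ref{thm:alon} with $\delta=4\eps/3$. This gives $\rank_\eps(F)=\Omega(n/(\eps^2L))$. For smaller $\eps$, monotonicity gives $\log\rank_\eps(F)=\Omega(n)$.

\medskip\noindent\emph{Upper bound:}

If $L=n$, use $\mon(f)\le2^n$. Otherwise apply Lemma~\ref{lem:approx} and Theorem~\ref{thm:bs}, each with error $\eps/2$, and note that $r\log(2+L/r)=O(r+L)$.
\end{proof}

We turn to sign representation.

\begin{theorem}\label{thm:sign}
For every symmetric $f$ with $C\ne\emptyset$,
\[
\log\mon_\pm(f)=\Theta(\Phi(f)+\log n),\qquad\log W(f)=\Theta(\Phi(f)),\qquad\log\rank_\pm(F)=\Omega(\Phi(f)).
\]
\end{theorem}

The proof rests on three lemmas. Call $a$ a \emph{change of $D$} if $a-1$ and $a+1$ lie in the domain of $D$ and receive different values.

\begin{lemma}\label{lem:zeros}
Let $q\ge576$, and let $A$ be a set of changes of $D$. If $P_{k,q,D}$ has average margin at least $1/t$, then
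\begin{enumerate}
\item[(a)] $|A|\log(\sqrt q/48)\le\log2t$;
\item[(b)] for every $w\ge\sqrt{2k\log4t}$,
\[
\sum_{a\in A}\log\frac{k\sqrt q}{24(w+|a|+1)}\le\log4t.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ witness the average margin, and let $p$ be given by Lemma~\ref{lem:decay}. The sign of $M_{xy}$ is determined by $Z$, so averaging causes no cancellation. Hence $p$ sign-represents $D$, and
\[
|p(Z)|\le1,\qquad\E|p(Z)|=\E|M_{xy}|\ge1/t.
\]
For each $a\in A$, the polynomial $p$ has a zero $\zeta_a\in(a-1,a+1)$. These intervals are disjoint and lie in $[-k,k]$.

Put $\Lambda=k\sqrt q/12\ge2k$. On the circle $|z|=\Lambda$ we have $|z|+k\le k\sqrt q/8$, so \eqref{eq:kraw} gives $|p(z)|\le\sum_s(e/8)^s\le2$. On the same circle, $|z-\zeta_a|\ge\Lambda/2$. The maximum principle, applied to the polynomial $p(z)/\prod_a(z-\zeta_a)$, yields
\begin{equation}\label{eq:small}
|p(z)|\le2\prod_{a\in A}\frac{24(|z|+|a|+1)}{k\sqrt q}\qquad(|z|\le k).
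\end{equation}
Part (a) follows from $|z|+|a|+1\le2k$.

For (b), Hoeffding's inequality gives $\Pr[|Z|>w]\le2e^{-w^2/(2k)}\le1/(2t)$. So $|p(z)|\ge1/(2t)$ for some $z$ with $|z|\le\min\{w,k\}$. Substitute this $z$ in \eqref{eq:small}.
\end{proof}

The changes near a point $j$ may be spread over many scales. Part (b) handles all the coarse scales at once, and part (a) handles the fine ones.

\begin{lemma}\label{lem:scales}
If every submatrix of $F$ has average margin at least $1/t$, then $\Phi(f)=O(\log4t)$.
\end{lemma}
\begin{proof}
It suffices to bound the sums over $C_0$, and we may assume $n\ge6$. Put $K=\log4t\ge2$ and $\eta=2^{-30}$.

\emph{Counting changes in a window.} Let $1\le j\le2n/3$ be an integer and $m=j/2$, so that $m\le\min\{j,n-j\}$. For real $u$ with $1\le u\le\eta m$, choose
\begin{equation}\label{eq:choice}
q=\Big\lfloor\frac m{3u}\Big\rfloor\ge\frac m{4u}\ge2^{28},\qquad k\in\{\lfloor u\rfloor+1,\lfloor u\rfloor+2\}.
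\end{equation}
Then $u<k\le3u$ and $kq\le m$, so Lemma~\ref{lem:embed} applies to $D(z)=f(j+z)$. If $a\in C$ and $|a-j|\le u$, then $a-j$ is a change of $D$ for one of the two values of $k$. Since $\sqrt q/48\ge(m/u)^{1/4}$, Lemma~\ref{lem:zeros}(a) gives
\begin{equation}\label{eq:count}
|\{a\in C:|a-j|\le u\}|\le\frac{8K}{\log(m/u)}.
\end{equation}

It follows that every interval $[X,2X)$ contains $O(K)$ elements of $C_0$. This is trivial for $X<2/\eta$. For larger $X$, apply \eqref{eq:count} with $u=\eta X/2$, centred at each such element.

Now fix $1\le j\le r+1\le2n/3$ and $m=j/2$. We split the sum in \eqref{eq:phi} into two parts.

\emph{Changes with $|a-j|>\eta m$.} If such an $a$ lies in $[2^ij,2^{i+1}j)$, where $i\in\mathbb Z$, its term is
\[
\log\Big(1+\frac{2\min\{a,j\}}{|a-j|}\Big)=O(2^{-|i|}).
\]
Each of these intervals holds $O(K)$ elements of $C_0$, so the total is $O(K)$.

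\emph{Changes with $0<|a-j|\le\eta m$.} Here $j+a\le5m$, so the term is at most $2\log(m/|a-j|)$. Define
\[
S(\alpha,\beta)=\sum_{a\in C:\ \alpha<|a-j|\le\beta}\log\frac m{|a-j|}.
\]
We must show that $S(0,\eta m)=O(K)$. Because the changes are distinct integers,
\begin{equation}\label{eq:trivial}
S(0,u)\le2\int_0^u\log\frac mv\,dv=2u\log\frac{em}u\qquad(0<u\le m).
\end{equation}
This suffices if $K\ge\eta^2m$. Otherwise let $\delta=\sqrt{K/m}<\eta$ and $w=\delta m=\sqrt{Km}$, so that $1\le w\le\eta m$. By \eqref{eq:trivial} and \eqref{eq:count} respectively,
\[
S(0,\delta^3m)\le2K\delta\log\frac e{\delta^3}=O(K),\qquad
S(\delta^3m,w)\le\frac{8K}{\log(1/\delta)}\cdot3\log\frac1\delta=24K.
\]

For the remaining range use \eqref{eq:choice} with $u=\eta m$. Then $2k\le m$, so $w$ is admissible in Lemma~\ref{lem:zeros}(b). If $w<|a-j|\le\eta m$, then
\[
\frac{k\sqrt q}{24(w+|a-j|+1)}\ge\frac{2^{14}\eta m}{72|a-j|}\ge\frac{2\eta m}{|a-j|}\ge2.
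\]
Using both values of $k$, the sum of $\log(2\eta m/|a-j|)$ over these changes is at most $2K$. Each of its terms is at least $1$, and $\log(m/|a-j|)$ exceeds that term by $29$. Hence $S(w,\eta m)\le60K$.
\end{proof}

\begin{lemma}\label{lem:blaschke}
For $A\subseteq[r]$, let $B_A(z)=\prod_{a\in A}\frac{z-a}{z+a}$. The function $x\mapsto B_A(|x|)$ has $L_1$ norm at most $7r^3$.
\end{lemma}
\begin{proof}
By partial fractions there are reals $\alpha_a$ such that, for $\operatorname{Re}z>-1$,
\[
B_A(z)-1=\int_0^\infty e^{-zs}\psi(s)\,ds,\qquad\psi(s)=\sum_{a\in A}\alpha_ae^{-as}.
\]
By \eqref{eq:power}, the norm in question is at most $1+\int_0^\infty|\psi|$.

On the line $\operatorname{Re}z=-1/2$, every subproduct of $B_A$ has modulus at most $\prod_{a=1}^r\frac{2a+1}{2a-1}=2r+1$. Each factor differs from $1$ by $|2a/(z+a)|\le2r/|z+1|$. Telescoping gives $|B_A(z)-1|\le6r^3/|z+1|$ on this line. By Cauchy--Schwarz and Plancherel,
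\[
\Big(\int_0^\infty|\psi|\Big)^2\le\int_0^\infty\psi(s)^2e^s\,ds
=\frac1{2\pi}\int_{\mathbb R}|B_A(-\tfrac12+iy)-1|^2\,dy\le(6r^3)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]\ \\
\emph{Lower bound:}

The hypothesis of Lemma~\ref{lem:scales} holds for $t=\rank_\pm(F)$ by Theorem~\ref{thm:forster}, and for $t=W(f)$ by \eqref{eq:factor}. Both numbers are at least $2$. Indeed, a change of $f$ gives a restriction to two variables with an odd number of ones. Its $\pm1$ version has all four Fourier coefficients equal to $\pm1/2$, and $F$ has a $2\times2$ submatrix with an odd number of ones. So $\log\rank_\pm(F)$, $\log W(f)$ and $\log\mon_\pm(f)$ are all $\Omega(\Phi(f))$.

It remains to show that $\mon_\pm(f)\ge n-1$. If a sign representation has fewer monomials, they all equal $1$ on a subspace of $\mathbb F_2^n$ of dimension at least $2$. Then $f$ is invariant under translation by some $h\notin\{0^n,1^n\}$. By symmetry it is also invariant under translation by $h'$, obtained from $h$ by exchanging a zero and a one. Invariance under the weight-two vector $h\oplus h'$ forces $C=\emptyset$, a contradiction.

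\medskip\noindent\emph{Upper bound:}

For $b\in\{0,1\}$, consider the changes $a\not\equiv b\pmod2$. Let $A$ consist of those with $a\le n/2$, and let $A'$ consist of the numbers $n-a$ for the others. Put $G_b(j)=B_A(j)B_{A'}(n-j)$.

Let $j\equiv b\pmod2$. By \eqref{eq:phi}, $|G_b(j)|\ge2^{-2\Phi(f)}$. Also, $G_b(j)$ and $G_b(j+2)$ have opposite signs exactly when $j+1\in C$. So for suitable signs $s_0,s_1$, the function
\[
g(x)=2^{2\Phi(f)}\sum_{b\in\{0,1\}}s_b\,\frac{1+(-1)^b\chi_{[n]}(x)}2\,G_b(|x|)
\]
satisfies $(2f-1)g\ge1$. Lemma~\ref{lem:blaschke} and $\Phi(f)\ge\log(2r+1)$ give
\[
W(f)\le98r^6\,2^{2\Phi(f)}=2^{O(\Phi(f))}.
\]
Finally, Theorem~\ref{thm:bs} with $\delta=1/2$ gives $\mon_\pm(f)=O(nW(f)^2)$.
\end{proof}

\begin{corollary}
Some Fourier coefficient of $2f-1$ has absolute value at least $2^{-O(\Phi(f))}$.
\end{corollary}
\begin{proof}
For $g$ attaining $W(f)$, we have $1\le\E[(2f-1)g]\le W(f)\max_S|\fc{(2f-1)}(S)|$.
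\end{proof}

The next proposition shows that Theorem~\ref{thm:sign} contains the earlier bounds, and that $\rho$ cannot replace $\Phi$.

\begin{proposition}\label{prop:rho}
We have $\Omega(\rho/\log(2n/\rho))\le\Phi(f)\le O(\rho\log(2n/\rho))$, and both extremes occur.
\end{proposition}
\begin{proof}
One of $C_0,C_1$ has at least $\rho/4$ elements exceeding $\rho/4$. They lie in $O(\log(2n/\rho))$ intervals $[2^i,2^{i+1})$, and every element of such an interval contributes at least $1$ at $j=2^{i+1}$. This gives the lower bound. For the upper bound, the $i$-th nearest element to $j$, other than $j$ itself, is at distance at least $i/2$. Hence $\Phi(f)\le\sum_{i\le\rho}\log(4n/i)\le\rho\log(4en/\rho)$.

Every subset of $[n-1]$ is the set of changes of some $f$. A run of $\rho\le n/4$ consecutive changes ending at $\lfloor n/2\rfloor$ attains the upper bound, at $j=\lfloor n/2\rfloor+1$.

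For the other extreme, let $n=2^{I+1}\ell$ with $I\ge1$ and $\ell\ge\log n$, and take
\[
C=\{2^is:0\le i<I,\ \ell\le s<2\ell\}.
\]
Every interval $[X,2X)$ holds $O(\ell)$ changes, spaced $\Omega(X/\ell)$ apart. For any $j$, the changes outside $[j/2,2j)$ contribute $O(\ell)$, by the geometric decay used in Lemma~\ref{lem:scales}. Inside, the two nearest contribute $O(\log n)$, and the rest contribute $\sum_{i=1}^{O(\ell)}\log O(\ell/i)=O(\ell)$. Since $\rho=I\ell$, this gives $\Phi(f)=O(\ell)=O(\rho/\log(2n/\rho))$.
\end{proof}

For instance, with $\rho=\Theta(\sqrt n\log n)$ changes, $\log\mon_\pm(f)$ can be $\Theta(\sqrt n)$ or $\Theta(\sqrt n\log^2n)$.

We finish by showing that Lemma~\ref{lem:approx} is optimal at every error. When $r=1$ we have $\norm{\fc f}_1\le3$, so only $r\ge2$ is of interest.

\begin{theorem}\label{thm:l1}
If $r\ge2$, then $\log\big(2\norm{\fc f}_{1,\eps}\big)=\Theta\big(r\log(2+L/r)\big)$.
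\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:approx}. Since $\norm{\fc f}_{1,\eps}\ge3/4$, additive constants in the lower bound can be absorbed. If $L\le4r$, use \eqref{eq:omegar}.

Otherwise assume $r\in C$, and obtain $f'$ by setting all but $n'=\lfloor L\rfloor\ge4r$ variables to zero. The change at $r$ survives, so $r\le r(f')\le n'/2$. Theorem~\ref{thm:afh} gives $\log\norm{\fc{f'}}_1\ge\Omega(r\log(n'/r))-O(1)$. Let $g$ be an $\eps$-approximation of $f$, and let $g'$ be its restriction. By Cauchy--Schwarz and Parseval,
\[
\norm{\fc{f'}}_1\le\norm{\fc{g'}}_1+2^{n'/2}\eps\le\norm{\fc g}_1+1.\qedhere
\]
\end{proof}

\section{Applications to Communication Complexity}

Let $\mathbf U(F)$ be the least cost of a private-coin protocol that is correct on every input with probability above $1/2$. Paturi and Simon \cite{PS86} proved $\mathbf U(F)=\log\rank_\pm(F)\pm O(1)$. Let $\disc(F)$ be the discrepancy of $F$, minimized over input distributions. Chattopadhyay and Mande \cite{CM17} proved $1/(4W(f))\le\disc(F)\le1/W(f)$. Combining these with Theorem~\ref{thm:sign} gives the following.

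\begin{theorem}\label{thm:upp}
We have $\Omega(\Phi(f))\le\mathbf U(F)\le O(\Phi(f)+\log n)$ and $\disc(F)=2^{-\Theta(\Phi(f))}$.
\end{theorem}

Thus $\mathbf U(F)=\Theta(\Phi(f))$ whenever $\Phi(f)=\Omega(\log n)$, and in particular whenever $r=n^{\Omega(1)}$. We do not determine $\mathbf U(F)$ up to a constant factor when $\Phi(f)=o(\log n)$. The term $\log n$ cannot be added to the lower bound, because $k$-Hamming distance has sign-rank $2^{O(k)}$ for all $n$ \cite{GHIS25}.

Now let $F^\wedge(x,y)=f(|x\wedge y|)$, and let $\lambda$ count the indices $i$ with $f(i)\ne f(i+1)$. Sherstov \cite{She11b} proved $\log\rank_\pm(F^\wedge)=\Omega(\lambda/\log^5n)$.

\begin{theorem}\label{thm:and}
If $\lambda\ge1$, then $\log\big(2\rank_\pm(F^\wedge)\big)=\Omega(\lambda/\log(2n/\lambda))$.
\end{theorem}
\begin{proof}
Let $R=\rank_\pm(F^\wedge)$ and $q=96^2$. We may assume $\lambda\ge4q$. Suppose $\tau+2kq\le n$. Take the strings on $2kq$ coordinates from the proof of Lemma~\ref{lem:embed}, and append $\tau$ common ones and then zeros. This embeds $P_{k,q,D}$ in $F^\wedge$, with $D(z)=f(\tau+(k-z)/2)$. By Theorem~\ref{thm:forster} and Lemma~\ref{lem:zeros}(a), at most $\log2R$ of the $\lambda$ indices lie in $[\tau,\tau+k)$.

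Start at $\tau=0$, and repeatedly advance $\tau$ by $k=\lfloor(n-\tau)/(2q)\rfloor$. After $O(\log(2n/\lambda))$ steps we have $n-\tau\le\lambda/2$, so at least $\lambda/2$ indices have been passed.
\end{proof}

Our last application concerns the relation between bounded-error communication and approximate rank. In \cite{AFK17}, the randomized complexity of $F$ is bounded by a power of $\log\rank_{1/4}(F)$. This power cannot be $1$: the threshold $|x\oplus y|\le r$ needs $\Omega(r\log r)$ bits when $r<\sqrt n$ \cite{Sag18}, whereas Theorem~\ref{thm:mon} gives $\log\rank_{1/4}(F)=O(r+\log n)$. For quantum protocols it can.

Let $\mathbf Q(F)$ be the quantum communication complexity with error $1/4$ and no shared resources. Let $\mathbf Q^{\mathrm{pub}}(F)$ allow shared randomness. The protocol below corrects noisy estimates by repeated search, following the robust query algorithm of \cite{BNRW07}. It searches within groups of growing size, which keeps the cost of sending indices under control.

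\begin{theorem}\label{thm:quantum}
We have $\mathbf Q^{\mathrm{pub}}(F)=\Theta(r)$ and $\mathbf Q(F)=\Theta(r+\log n)=\Theta(\log\rank_{1/4}(F))$.
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

The bound $\Omega(r)$ holds even with shared entanglement \cite{ZS09}. Also $\mathbf Q(F)=\Omega(\log\rank_{1/4}(F))$ by \cite{BW01}, and Theorem~\ref{thm:mon} applies.

\medskip\noindent\emph{Upper bound:}

Let $z=x\oplus y$. We give a public-coin protocol of cost $O(r)$ and error at most $1/10$ that outputs $|z|$ if $|z|\le r$, and outputs ``large'' otherwise. Running it on $z$ and on its complement, and exchanging parities, determines $f(z)$. Newman's argument \cite{New91} then removes the shared coins at a cost of $O(\log n)$.

Choose $K=2^m$ with $4r\le K<8r$. The players first run the test of \cite{KOR00}. On a random set containing each coordinate with probability $1/K$, the parity of $z$ is odd with probability $\frac12(1-(1-2/K)^{|z|})$. This is at most $1/4$ if $|z|\le r$, and at least $0.43$ if $|z|>K$. So $O(1)$ repetitions separate these two cases with error $1/100$. It remains to compute $|z|$ under the promise $|z|\le K$.

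Assign the coordinates independently and uniformly to $K$ buckets. Let $w_i$ be the weight of $z$ in bucket $i$, so that $\Pr[w_i\ge u]\le1/u!$. Both players maintain estimates $v_i\le w_i$, initially zero. For $s=1,\dots,m$, they put $u=s+10$ and do the following.
\begin{enumerate}
\item Using shared coins, hash each bucket into $u^2$ bins, $u$ times independently. A player's \emph{sketch} of a bucket consists of the $u^3$ bin parities of that player's input. Let $w_i'$ be the maximum, over the $u$ hashings, of the number of bins on which $z$ has odd parity. It is determined by the two sketches, and $w_i'\le w_i$. Call $i$ \emph{marked} if $w_i'>v_i$.
\item Split the buckets into groups of size $2^s$. In each group, search for a marked bucket. When one is found, exchange its sketches, set $v_i=w_i'$, and search again. Leave the group when a search finds nothing.
\end{enumerate}

Grover search with an unknown number of solutions \cite{BBHT98}, repeated and with its answers verified, uses $O(u2^{s/2})$ queries and misses with probability at most $4^{-u}$. Queries are implemented as in \cite{BCW98}. Alice sends the index within the group and her sketch, in superposition. Bob applies the phase and returns both registers, and Alice erases the sketch. So one search costs $O(u^42^{s/2})$ qubits.

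If $w_i<u$, each hashing separates all the ones of $z$ in bucket $i$ with probability at least $1/2$. After round $s$, we can have $v_i\ne w_i$ only if $w_i'\ne w_i$ or some search in the group of $i$ missed. At most $2^s$ searches in that group have a marked bucket to find. Hence, after round $s$,
\[
\Pr[v_i\ne w_i]\le\frac1{u!}+2^{-u}+2^s4^{-u}\le2^{-s-8}.
\]
In particular, after round $m$ we have $\sum_iv_i=|z|$ except with probability $2^{-8}$.

In round $s$ there is one unsuccessful search per group. Every successful search is charged to a distinct bucket whose estimate was wrong before the round. The expected number of searches is therefore at most $K2^{-s}+K2^{-(s-1)}$, and the expected total cost is
\[
O\Big(K\sum_{s\ge1}(s+10)^42^{-s/2}\Big)=O(K).
\]
Aborting at $100$ times this bound adds at most $1/100$ to the error.
\end{proof}

\end{document}
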